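\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}{Example}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\title{Jet schemes of normal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $m\geq1$, we read the irreducible components of the $m$-th jet scheme of a minimal surface singularity, and their dimensions, from its resolution graph. This contains Mourtada's theorem on normal toric surfaces and answers negatively his question on equidimensionality. For an arbitrary normal surface singularity other than a rational double point, we determine all the components with index of speciality $s$ when $m\geq Cs$, where $C$ depends only on the singularity. They correspond to an explicit set of monomial valuations. Finally we show that this correspondence cannot hold for all $m$: for rational singularities, the number of components can grow faster than any prescribed power of $m$.
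\end{abstract}

\section{Introduction}

An arc through a normal surface singularity $(S,0)$ lifts to a resolution, and this is the starting point of the study of arc spaces. A jet need not lift, and the scheme $S_m^0$ of $m$-jets centered at $0$ is much less understood.

Mourtada \cite{Mo1} found the irreducible components of $S_m^0$, for all $m$, when $S$ is a normal toric surface. He sorted them by their \emph{index of speciality}, which is the order of the maximal ideal along the generic jet. He showed that components with the same index have the same dimension, and asked whether this holds for all rational singularities. The components have also been computed from explicit equations for rational double points \cite{Mo2}, for quasi-ordinary surfaces in $\A^3$ \cite{CM}, and for some hypersurface models of rational triple points \cite{KMPT}. In general, de Fernex and Wang \cite{dFW} attach a component of $S_m^0$, $m\gg0$, to each Nash family of arcs, but this accounts for a bounded number of components only. For hypersurfaces, dlt valuations provide components of contact loci \cite{B+}.

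In this article we first treat all the \emph{minimal} singularities, that is, the rational singularities with reduced fundamental cycle. Their resolution graphs can have the shape of any tree, and the toric case is that of a chain. Theorem \ref{min} lists the components of $S_m^0$ and their dimensions for every $m$, in terms of the level sets of a depth function on the graph. It follows that the answer to Mourtada's question is negative, already for a quotient triple point and $m=3$. Corollary \ref{equi} characterizes the minimal singularities for which it is positive.

We then remove the hypotheses on the singularity. For any normal surface singularity which is not a rational double point, and for $m\geq Cs$, Theorem \ref{gen} identifies the components of index $s$ with the monomial valuations $v$ on a suitable resolution such that
$$v(\fm)=s\qquad\text{and}\qquad v(B)<1.$$
Here $B$ is an explicit $\mathbb Q$-divisor supported on some of the end chains of the graph. The dimension of the component is $2(m+1)$ minus the Mather--Jacobian log discrepancy of $v$. For a rational singularity, we compute all these data from the graph of the minimal resolution.

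One would like a single statement, in terms of such valuations, for all rational singularities and all $m$. It would bound the number of components by $O(m^2)$, and Theorem \ref{growth} excludes it: for every $\rho$ there is a rational singularity whose $m$-th jet scheme has at least $m^\rho$ components for large $m$. We do not obtain a complete list of the components when $S$ is not minimal and $m<Cs$.

Several tools are borrowed. The depth function is Spivakovsky's \cite{Sp}, and $B$ is a bark in the sense of Fujita \cite{Fuj}. Separating components by a nef log canonical divisor is in the spirit of \cite{B+}, and end chains play a similar role there and in \cite{KN}. We also use the change of variables argument of \cite{DL}, the deformation of toric arcs of \cite{I1}, and the relation between linear syzygies and secant lines of \cite{V}.

Section two collects what we need on jets and on rational singularities. Section three treats minimal singularities, section four arbitrary normal surface singularities, and section five the growth of the number of components.

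\section{Jet schemes and rational surface singularities}

\subsection{Jet schemes}

The field $\K$ is algebraically closed, of any characteristic. Throughout, $m\geq1$ and
$$n=m+1.$$
We write $J_k(X)=X_{k-1}$ for the scheme of jets of $X$ modulo $t^k$, with its reduced structure. The order $\ord_\gamma\fa$ of an ideal along $\gamma\in J_k(X)$ is truncated at $k$. It can only increase under specialization. The \emph{order} of a jet at a point is the order of the maximal ideal of that point.

Let $S$ be a normal affine surface with a single singular point $0$, with ideal $\fm$. The closure of $J_n(S\setminus0)$ is irreducible of dimension $2n$. Hence a component of $S_m^0$ of dimension at least $2n$ is a component of $S_m$. Specializations can be tested with $\K[[\eps]]$-points, so the components of $S_m$ contained in $S_m^0$ depend only on the completion of $S$ at $0$.

\subsection{Rational singularities}

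Let $(S,0)$ be rational, of embedding dimension $e$. Let $Y\to S$ be a resolution with exceptional curves $E_i$ and fundamental cycle $Z$. A cycle $D$ is \emph{anti-nef} if $D\cdot E_i\le0$ for all $i$. We use the following results.

\begin{enumerate}
\item[(R1)] (\cite{A}, \cite{L}) If $D$ is anti-nef, then $\cO_Y(-D)$ is generated by its sections, which form an ideal of colength $\chi(D)=-D\cdot(D+K_Y)/2$. For $D=jZ$ this ideal is $\fm^j$, and $e=1-Z^2$. A line bundle of degree zero on all the $E_i$ is trivial near them.
\item[(R2)] (\cite{Ty}, \cite{L}) The blow-up $S'$ of $0$ is normal with rational singularities. It is obtained from $Y$ by contracting the curves with $Z\cdot E_i=0$. Repeatedly blowing up the singular points gives the minimal resolution.
\item[(R3)] (\cite{W}) In a minimal embedding, the ideal $I$ of $S$ has generators $f_j$ whose initial forms $q_j$ are quadrics generating the ideal of the tangent cone. The relations among the $q_j$ are generated by linear relations, and these lift to relations among the $f_j$.
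\end{enumerate}

We call \emph{centers} the singular points blown up in (R2). They form a rooted tree, ordered by $\leq$, whose root $0$ has level $0$. For a center $p$, we denote by $e_p$ its embedding dimension, by $T_p$ the graph of the curves over $p$ on the minimal resolution, and by $Z_p$ its fundamental cycle.

Let $Z'\subset\mathbb P^{e-1}$ be the exceptional divisor of $S'\to S$, and let $x$ be a local equation of $Z'$ in $S'$. We set
$$J_k(S';s)=\{\gamma'\in J_k(S')\ ;\ \ord_{\gamma'}x=\min(s,k)\}.$$

\begin{lem}\label{blow}
Let $s\geq1$ and $k=n-2s\geq1$. Lifting to $S'$ defines a map $\beta$ from the set of jets of order $s$ in $J_n(S)$ onto $J_k(S';s)$. It is locally a product, with an irreducible fiber of dimension $(e-1)s+n-\max(s,k)$.
\end{lem}

\begin{proof}
Consider a chart $(x,y)\mapsto(x,xy)$ of the blow-up of $\A^e$. A jet of order $s$ with $\ord x=s$ amounts to a series $x$ of order $s$ modulo $t^n$, together with $e-1$ series $y$ modulo $t^{n-s}$. By (R3), the functions $f_j(x,xy)/x^2$ define $S'$. So the jet lies on $S$ if and only if $(x,y)$ modulo $t^k$ lies on $S'$. The remaining coefficients give the fiber.
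\end{proof}

\section{Jet schemes of minimal singularities}

In this section $S$ is minimal and $e\geq4$; for $e=3$ see \cite[Section 3]{Mo1}. Let $\Gamma$ be the graph of the minimal resolution, regarded as a metric tree with edges of length one, and let $b_i=-E_i^2$. As $Z$ is reduced, $b_i$ is at least the valence of $i$. Let $\partial\Gamma$ be the set of vertices where it is larger. The \emph{depth} of a point $\xi\in\Gamma$ is
$$d(\xi)=1+\operatorname{dist}(\xi,\partial\Gamma).$$
By (R2) and induction, the graphs $T_p$ of the centers of level $j$ are the connected components of $\{d\geq j+1\}$. Every center is a minimal singularity, and
$$e_p-3=\sum_{i\in T_p}(b_i-2).$$
We set
$$r=\min\{d(i)\ ;\ b_i\geq3\}.$$
If $r\geq2$, the vertices of depth one are pairwise non-adjacent leaves, and removing them leaves a tree. By induction, for $j<r$ the set $\{d>j\}$ is connected, there is a single center $p_j$ of level $j$, and $e_{p_j}=e$. All the other centers have $e_p\leq e-1$.

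\begin{defi}
An \emph{$m$-cell} is a triple $\tau=(s,h,\xi)$, where $s,h$ are integers with $1\leq s\leq h\leq n/2$, and $\xi$ is
\begin{itemize}
\item a point of $\{d=h/s\}$, if $h<n/2$;
\item a connected component of $\{d\geq h/s\}$, if $h=n/2$.
\end{itemize}
For a center $p$ of level $j$, we put $s_p=\min(s,h-js)$ if $h>js$ and if $\xi$ and $T_p$ lie in the same connected component of $\{d>j\}$. Otherwise we put $s_p=0$.
\end{defi}

The centers with $s_p\neq0$ form a chain starting at $0$, and
\begin{equation}\label{H}
\sum_ps_p\leq h,\qquad\sum_{j<r}s_{p_j}=\min(h,rs).
\end{equation}

For each center $p$ of level $j$, choose a curve germ on the resolution which is transversal to a curve of $T_p$ at a general point. Its image $\Lambda$ in $S$ is smooth, because $Z$ is reduced, and the strict transforms of $\Lambda$ pass through all the centers $q\leq p$. We set
$$\fa_p=I_\Lambda+\fm^{j+1}.$$
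In formal coordinates $(x,z)$ in which $\Lambda$ is the $x$-axis, $\fa_p=(z,x^{j+1})$. So $\fa_p\cO_{S'}$ is the product of the ideal of $Z'$ by the analogous ideal $\fa_p'$, cosupported at the center of level one preceding $p$. For $p=0$, $\fa_p'$ is the unit ideal. With the notation of Lemma \ref{blow},
\begin{equation}\label{noether}
\ord_\gamma\fa_p=s+\ord_{\beta(\gamma)}\fa'_p\qquad\text{whenever }\ord_{\beta(\gamma)}\fa_p'<k.
\end{equation}

\begin{prop}\label{strata}
There are pairwise disjoint irreducible locally closed sets $D_\tau\subset S_m^0$, indexed by the $m$-cells, whose union is dense in $S_m^0$, and such that
$$\dim D_\tau=2n-s+\sum_p(e_p-3)s_p,\qquad \ord_\gamma\fa_p=\sum_{q\leq p}s_q$$
for every $\gamma\in D_\tau$ and every center $p$. In particular the jets of $D_\tau$ have order $s$.
\end{prop}

\begin{proof}
We begin with a consequence of (R3), valid at every center.

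\smallskip
$(\ast)$ \emph{In a minimal embedding, every ambient jet $\gamma$ modulo $t^k$ of order at least $k/2$ lies on the singularity. If $k=2a+1\geq3$, so does the jet $\gamma+\eps t^a\nu$, for every $\nu$ in the tangent cone.}
\smallskip

If $n$ is odd, the jets of order at least $n/2$ are therefore limits of jets of smaller order. If $n$ is even, they form an affine space of dimension $en/2$, which we attach to the cell $(n/2,n/2,\Gamma)$.

Now fix $s<n/2$. Let $p$ be a center of level $j-1$ with $k:=n-2js\geq1$. We denote by $S'$, $Z'$ and $x$ the objects attached to the blow-up of $p$. By descending induction on $p$, we attach to each cell $(s,h,\xi)$ with $\xi\subset T_p$ an irreducible family in $J_k(S';s)$ of dimension
\begin{equation}\label{ind}
(k-s)^++k+\sum_{q>p}(e_q-3)s_q,
\end{equation}
in such a way that these families are disjoint and have dense union. Here $a^+=\max(a,0)$. We sort the jets by their origin on the reduced curve $Z'$.

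\smallskip
\textbf{(a)} \emph{The origin is a smooth point of $Z'$.} Then $x$ is a local coordinate on $S'$. Each component of $Z'$ gives one family, of dimension $(k-s)^++k$. These correspond to the cells with $h=js$, that is, to the vertices of depth $j$ of $T_p$. If $k=1$, these families are dense and there is no other cell. So we assume $k\geq2$ from now on.

\smallskip
\textbf{(b)} \emph{The origin is a smooth point of $S'$ where $x=yz$.} Such a point corresponds to an edge joining two vertices of depth $j$. Let $\sigma=\min(s,k)$. The families
$$\ord y=\alpha,\qquad\ord z=\sigma-\alpha\qquad(0<\alpha<\sigma)$$
have dimension $2k-\sigma=(k-s)^++k$, and their union is dense among the jets considered. They correspond to the $\sigma-1$ cells contained in the open edge, with $h=js+\min(\alpha,\sigma-\alpha)$.

\smallskip
\textbf{(c)} \emph{The origin is a center $q$ of level $j$.} The function $x$ has order one along the curves of $T_q$, so it is a coordinate of a minimal embedding at $q$. Let $S''$ be the blow-up of $q$, and write $\operatorname{div}x=Z''+R$ on it. The branches of $R$ are the curves adjacent to $T_q$. They meet curves of depth $j+1$, which are not contracted in $S''$. Hence $R$ meets $Z''$ transversally at smooth points of $S''$, one for each edge leaving $T_q$. Let $a$ be the order of the jet at $q$, so that $a\leq\min(s,k)$.

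\smallskip
\textbf{(c1)} $a\geq k/2$. Such jets exist if and only if $s\geq k/2$. If $k$ is odd, they are limits of jets of smaller order: apply $(\ast)$ with $\nu\ne0$ and $x(\nu)=0$. If $k$ is even, they form one family, of dimension $(k-s)^++(e_q-1)k/2$. We attach it to the cell with $h=n/2$ and $\xi\supset T_q$, for which $s_q=k/2$.

\smallskip
\textbf{(c2)} $a<k/2$ and $a<s$. The tangent direction of the jet is then a point of $R\cap Z''$. Near this point the ambient blow-up has coordinates $x''$, $y=x/x''$ and $w=(w_1,\dots,w_{e_q-2})$, where $x''$ defines $Z''$, and $S''$ is a graph $w=w(x'',y)$. As in Lemma \ref{blow}, the jet consists of
\begin{itemize}
\item a series $x''$ of order $a$ modulo $t^k$;
\item a series $y$ of order $\min(s,k)-a$ modulo $t^{k-a}$;
\item series $w$ modulo $t^{k-a}$, which are prescribed modulo $t^{k-2a}$.
\end{itemize}
This is an irreducible family of dimension $(k-s)^++k+(e_q-3)a$. We attach it to the point of depth $j+a/s$ on the corresponding edge, for which $s_q=a$.

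\smallskip
\textbf{(c3)} $a=s<k/2$. These jets form the preimage under $\beta$ of the open subset of $J_{k-2s}(S'';s)$ where the origin is not on $R$. This open subset meets every family given by the induction hypothesis at $q$. We pull these families back, and obtain the remaining cells, which have $\xi\subset T_q$. By Lemma \ref{blow}, a family of dimension $(k-3s)^++(k-2s)+\eta$ pulls back to one of dimension $(k-s)+k+(e_q-3)s+\eta$, as required by (\ref{ind}).

\smallskip
This completes the induction. We take $p=0$ and pull back by $\beta$ once more. The computation of (c3), with $n$ and $e$ in place of $k$ and $e_q$, gives $\dim D_\tau$.

It remains to compute the order of $\fa_p$, for an arbitrary center $p$. In cases (a) and (b), the transform of $\fa_p$ is the unit ideal at the origin of the jet. The same holds in (c1) and (c2), unless $q\leq p$. If $q\leq p$, the transform has order $s_q$ on a general jet of the family. In (c1) this is because it contains a coordinate independent of $x$, and the same reason applies to the cell $(n/2,n/2,\Gamma)$. In (c2) it is because the tangent direction is a smooth point of $S''$. We now apply (\ref{noether}) repeatedly, which is allowed since at each stage the order is at most $k/2$. This gives the formula on a dense open subset of $D_\tau$, by which we replace $D_\tau$.
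\end{proof}

We set $C_\tau=\overline{D_\tau}$.

\begin{lem}\label{red}
If $h\leq r(s-1)$, then $C_\tau$ is not an irreducible component of $S_m^0$.
\end{lem}

\begin{proof}
As $h\geq s$, we have $r\geq2$ and $s\geq2$. It is enough to deform every $\gamma\in D_\tau$, inside $S_m^0$, to a jet of order $s-1$.

Choose coordinates with $\fa:=\fa_{p_{r-1}}=(z_1,\dots,z_{e-1},x^r)$. The centers $p_0,\dots,p_{r-1}$ all have embedding dimension $e$. By (R3), the ideal of the surface at $p_{r-1}$ is generated by the series $f_j(x,x^{r-1}z)/x^{2(r-1)}$, and these have order at least two. So every monomial $x^az^\mu$ of $f_j$ satisfies $a+r|\mu|\geq2r$. In other words, $I\subset\fa^2$.

By (\ref{H}) and Proposition \ref{strata}, $\ord_\gamma\fa=h$. Since $\ord_\gamma x^r\geq rs>h$, we may assume that $\ord_\gamma z_1=h$. If $2h=n$, we simply replace $x(t)$ by $x(t)+\eps t^{s-1}$. The order of $\fa$ remains $h$, so the jet stays on $S$.

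Assume $2h<n$. As $I\subset\fa^2$ and $r\geq2$, the quadrics $q_j$ depend on $z$ only. They define a finite scheme $\Pi\subset\mathbb P^{e-2}$, which is reduced because $Z'$ is. In the chart of the blow-up of $\fa$ given by
$$x^r=yz_1,\qquad z_i=w_iz_1\quad(2\leq i\leq e-1),$$
we have $f_j=z_1^2\bar f_j$, with $\bar f_j\equiv q_j(1,w)$ modulo $(x,y,z_1)$. Extend $\gamma$ to an arc of $\A^e$ and lift it to this chart. The $\bar f_j$ have order at least $n-2h>0$ along it. So its origin $o$ is given by $x=y=z_1=0$ and a point $w_0$ of $\Pi$.

Since $\Pi$ is reduced, we can choose $u_1,\dots,u_{e-2}$ among the $\bar f_j$ so that the complete local ring of the chart at $o$ is
$$\K[[x,y,z_1,u]]/(yz_1-x^r).$$
The strict transform of $S$ passes through $o$, as one sees on a curve of $S$ with tangent direction $(0:w_0)\in Z'$. Thus the $\bar f_j$ define a germ of dimension at least two inside the integral surface $u=0$. Therefore they all belong to the ideal $(u)$.

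We now keep $z_1(t)$ and $u(t)$, replace $x(t)$ by $x_\eps=x(t)+\eps t^{s-1}$, and replace $y(t)$ by $x_\eps^r/z_1(t)$. The latter lies in the maximal ideal of $\K[[\eps,t]]$, because $r(s-1)\geq h$. Along this family $f_j\in z_1^2(u)\subset(t^n)$, so it is the required deformation.
\end{proof}

\begin{theo}\label{min}
Let $S$ be a minimal surface singularity of embedding dimension $e\geq4$, and let $m\geq1$. The irreducible components of $S_m^0$ are the $C_\tau$, where $\tau=(s,h,\xi)$ runs over the $m$-cells with $h>r(s-1)$. They are pairwise distinct, and they are components of $S_m$. The component $C_\tau$ has index of speciality $s$ and dimension
$$2(m+1)-s+\sum_p(e_p-3)s_p.$$
\end{theo}

\begin{proof}
By Proposition \ref{strata} and Lemma \ref{red}, these sets cover $S_m^0$. For such a cell let $H=\sum_{j<r}s_{p_j}$. By (\ref{H}) we have $s=\lceil H/r\rceil$. Put $g_p=e-4$ if $p$ has level less than $r$, and $g_p=e_p-3$ otherwise. Then
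\begin{equation}\label{mono}
\dim C_\tau-2n=\big(H-\lceil H/r\rceil\big)+\sum_pg_ps_p.
\end{equation}
The $g_p$ are non-negative, and they are non-increasing along chains of centers. In particular $\dim C_\tau\geq2n$.

Suppose that $C_\tau\subset C_{\tau'}$ for two such cells. The orders of the ideals $\fa_p$ give
$$\sum_{q\leq p}s'_q\leq\sum_{q\leq p}s_q\qquad\text{for every center }p.$$
In particular $H'\leq H$. Summation by parts along the chain where $s'_p\ne0$ gives $\sum g_ps'_p\leq\sum g_ps_p$. The function $H-\lceil H/r\rceil$ is non-decreasing, so (\ref{mono}) yields $\dim C_{\tau'}\leq\dim C_\tau$. Hence $C_\tau=C_{\tau'}$. The sets $D_\tau$ and $D_{\tau'}$ then meet, and $\tau=\tau'$.
\end{proof}

\begin{rem}
If $S$ is toric, $\Gamma$ is a chain and every vertex with $b_i\geq3$ has depth one. So $r=1$, every cell gives a component, and its dimension is $2n+(e-4)s$. A segment of length $c-2$ joining two consecutive points of $\partial\Gamma$ meets $\min\{(c-1)s,n-s\}-s+1$ cells with a given $s\leq n/2$. This is the main theorem of \cite{Mo1}.
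\end{rem}

\begin{cor}\label{equi}
For $S$ as in Theorem \ref{min}, the following are equivalent.
\begin{enumerate}
\item For every $m$, components of $S_m^0$ with the same index of speciality have the same dimension.
\item The blow-up of $0$ has at most double points.
\end{enumerate}
\end{cor}

\begin{proof}
If $e_p=3$ for all $p\neq0$, the dimension is $2n+(e-4)s$. Conversely, for $m$ large each vertex $i$ gives a component of index one, of dimension $2n-1+\sum_{T_p\ni i}(e_p-3)$. If $e_p\geq4$ for some $p\neq0$, a vertex of $T_p$ and a vertex of depth one give different dimensions.
\end{proof}

\begin{ex}
Let $\Gamma$ consist of a $(-3)$-curve meeting three $(-2)$-curves, so that $e=4$ and $r=2$. Then $S_3^0$ has four components, all of index one. Three have dimension $8$ and one has dimension $9$.
\end{ex}

\begin{cor}
For $S$ as in Theorem \ref{min}, in characteristic zero,
$$\operatorname{lct}(S,\A^e)=\frac{e-1}2+\frac1{2r}.$$
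\end{cor}

\begin{proof}
By \cite{Mu}, the threshold is $e-\max_m\dim S_m/(m+1)$. We have $s\geq H/r$, and $e_p\leq e-1$ at levels at least $r$. Hence
$$\dim C_\tau-2n\leq\Big(e-3-\frac1r\Big)\sum_ps_p\leq\Big(e-3-\frac1r\Big)\frac n2,$$
with equality for $s=1$, $h=r$ and $n=2r$.
\end{proof}

\section{Jet schemes of normal surface singularities}

Now $(S,0)$ is any normal surface singularity. We embed $S$ in $\A=\A^{c+2}$, with ideal $I$. For a resolution $\pi:Y\to S$ which is an isomorphism over $S\setminus0$, we set
$$\cN=\pi^*(I/I^2)/\text{torsion}.$$
We say that $\pi$ is \emph{adapted} if the reduced exceptional divisor $E=\sum E_i$ has simple normal crossings and $\cN$ is locally free. The second condition means that the rational map to a Grassmannian defined by generators of $I$ is a morphism on $Y$. So adapted resolutions exist.

On an adapted resolution, adjunction extends to an isomorphism
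\begin{equation}\label{adj}
\det\cN\otimes\omega_Y(\Theta)\simeq\pi^*\omega_{\A}
\end{equation}
for a unique divisor $\Theta$ supported on $E$. The coefficients of $-\Theta$ are the Mather--Jacobian discrepancies of \cite{I2}, \cite{dFD}. Enlarging the smooth ambient variety locally adds a free summand to $I/I^2$, so adaptedness and $\Theta$ do not depend on the embedding. Since $\cN$ is generated by its sections,
$$\delta_i:=\deg\cN|_{E_i}=-(K_Y+\Theta)\cdot E_i\geq0,$$
with equality if and only if the map to the Grassmannian contracts $E_i$.

\begin{lem}\label{rat}
If $S$ is rational, its minimal resolution is adapted and $\Theta=\sum_p(e_p-3)Z_p$. If $Z=\sum z_iE_i$, then $\sum z_i\delta_i=(e-2)(e-3)$.
\end{lem}

\begin{proof}
Embed $S$ locally in a smooth variety $A$ of dimension $e$, and let $A'$ be the blow-up of $0$, with exceptional divisor $F$. By (R3), $I\cO_{A'}=I_{S'}(-2F)$. Hence $\cN=\cN'(-2Z)$, where $\cN'$ is the sheaf attached to $S'\subset A'$. By induction, $\cN$ is locally free. As $K_{A'/A}=(e-1)F$, formula (\ref{adj}) gives
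$$\Theta=\Theta'+2(e-2)Z-(e-1)Z=\Theta'+(e-3)Z.$$
The last assertion follows from $K_Y\cdot Z=e-3$, $Z^2=1-e$, and $Z\cdot Z_p=0$ for $p\neq0$.
\end{proof}

From now on $S$ is not a rational double point, and $Y$ is an adapted resolution with as few exceptional curves as possible.

A \emph{twig} is a maximal chain $F_1,\dots,F_k$ of smooth rational exceptional curves with $\delta=0$, such that $F_k$ has valence one, the others have valence two, and $F_1$ meets a further curve $F_0$. A chain of rational curves contracts to a rational singularity. So, by Lemma \ref{rat}, $E$ is not such a chain with all $\delta_i=0$. It follows that the twigs are disjoint and that $F_0$ belongs to none of them. A twig contains no $(-1)$-curve, since contracting it would give a smaller adapted resolution.

For each twig, take a positive basis $l_0,l_1$ of $\mathbb Z^2$ and define $l_2,\dots,l_{k+1}$ by $l_{i-1}+l_{i+1}=-F_i^2\,l_i$. The integers $\det(l_0,l_i)$ increase strictly from $0$ to $\Delta:=\det(l_0,l_{k+1})\geq2$. We set
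$$B=\sum_{\text{twigs}}\ \sum_{i=1}^k\frac{\det(l_0,l_i)}{\Delta}F_i,\qquad P=\Theta-E+B.$$

\begin{lem}\label{nef}
There are an integer $\nu\geq1$ and an ideal $\mathfrak d\subset\cO_S$ with $\mathfrak d\cO_Y=\cO_Y(-\nu P)$.
\end{lem}

\begin{proof}
We first show that $P$ is anti-nef. We have $-P\cdot E_i=\delta_i+(K_Y+E-B)\cdot E_i$, and this vanishes on the twigs. Let $E_i$ be another curve, of genus $g_i$, and let $a_i$ be the number of its intersection points with curves outside the twigs. Then
$$-P\cdot E_i=2g_i-2+\delta_i+a_i+\sum\Big(1-\frac1\Delta\Big),$$
where the sum is over the twigs meeting $E_i$.

Suppose that this number is negative. Then $g_i=0$ and $\delta_i+a_i\leq1$, and in case of equality at most one twig meets $E_i$. If $a_i=1$, then $E_i$ starts or prolongs a twig, which is absurd. So $a_i=0$, and $E$ is the union of $E_i$ and of twigs. The divisor $K_Y+E-B$ has degree zero on the twigs and negative degree on $E_i$. By negative definiteness, all the numerical discrepancies are greater than $-1$. Thus $S$ is log terminal, hence rational \cite{K}. Now either $\delta_i=0$, or $\delta_i=1$ and $E$ is a chain, in which case $Z$ is reduced. In both cases $\sum z_j\delta_j\leq1$. This contradicts Lemma \ref{rat}, as $e\geq4$.

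So $P$ is anti-nef, and in particular effective. By (\ref{adj}), $-P\sim_{\mathbb Q}K_Y+(E-B)+L$, where $L$ is the average of many general members of $|\det\cN|$. The coefficients of $E-B+L$ lie in $[0,1]$. On a smooth surface projective over $S$, the sum of the canonical divisor and of such a $\mathbb Q$-divisor is semiample over $S$ as soon as it is nef over $S$. This is the relative abundance theorem (\cite{F}, and \cite{T} in positive characteristic), and the lemma follows.
\end{proof}

A \emph{monomial valuation} $v$ is given either by a curve $E_i$ and an integer $v_i>0$, or by a point of $E_i\cap E_j$ and two integers $v_i,v_j>0$. The other weights are zero, and we put $v(\sum a_iE_i)=\sum a_iv_i$. Let $U(v)$ be the set of arcs of $Y$ having these orders of contact with the exceptional curves, at the given point in the second case. It is an irreducible cylinder of codimension $v(E)$. The generic order of $\fm$ on it is denoted by $v(\fm)$, and $v(E)\leq v(\fm)$.

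Fix $s\geq1$, and let $\mathcal V_s$ be the finite set of monomial valuations with $v(\fm)\leq s$. We write $O(s)$ for a quantity bounded by a constant times $s$, the constant being independent of $s$, of $m$ and of $v\in\mathcal V_s$. We take $N=\kappa s$ and $m\geq Cs$, where $\kappa$ is a large constant and $C$ is large with respect to $\kappa$. For $v\in\mathcal V_s$ we set
$$D_m(v)=\{\gamma\in S_m\ ;\ \gamma\equiv\pi\circ\alpha\bmod t^N\text{ for some }\alpha\in U(v)\},\qquad C_m(v)=\overline{D_m(v)}.$$

\begin{prop}\label{tube}
The sets $D_m(v)$, $v\in\mathcal V_s$, are pairwise disjoint, and their union contains all the jets of $S_m^0$ of order at most $s$. Each $D_m(v)$ is constructible and irreducible, of dimension $2n+v(\Theta-E)$.
\end{prop}

\begin{proof}
By Greenberg's theorem \cite{G}, there is a constant $a$ such that, for all $N$, every jet of $S$ modulo $t^{aN}$ agrees modulo $t^N$ with an arc of $S$. This gives the covering assertion.

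The map $\pi$ is the blow-up of an ideal cosupported at $0$, whose order on $U(v)$ is constant and is $O(s)$. Hence, if an arc of $S$ agrees modulo $t^N$ with $\pi\circ\alpha$, where $\alpha\in U(v)$, its lift to $Y$ agrees with $\alpha$ modulo $t^{N-O(s)}$. So the $D_m(v)$ are disjoint. Moreover $\gamma\mapsto\alpha(0)$ is a well defined continuous map on $D_m(v)$, given by the leading coefficients of generators of this ideal.

Let $\bar Y$ be obtained from $Y$ by contracting the twigs. It has rational singularities, so it is $\mathbb Q$-factorial, and the map to the Grassmannian factors through it. We cover its exceptional curve by finitely many affine open sets $W$ such that, on $W$, the sheaf $\cN$ has a basis $df_1,\dots,df_c$ with $f_j\in I$, and the exceptional curve is the zero set of a function $g$. The Jacobian matrix $Df$ has rank $c$ where $g\neq0$. After replacing $g$ by a power, we therefore find a matrix $M$ over $\cO(W)$ with $Df\cdot M=g\,\mathrm{Id}_c$. Define
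$$\Phi:W\times\A^c\longrightarrow\A,\qquad\Phi(y,u)=\pi(y)+g(y)M(y)u.$$
If $f\in I$ and $df=\sum h_j\,df_j$ on $W$, Taylor's formula gives $f\circ\Phi\equiv g^2\sum h_ju_j$ modulo $g^2(u)^2$. So for $\alpha\in U(v)$ centered over $W$, and for $u(0)=0$,
\begin{equation}\label{ordI}
\ord_{\Phi(\alpha,u)}I=2v(g)+\ord u.
\end{equation}

Now regard $\Phi$ as a map defined on an open subset of $Y\times\A^c$. By (\ref{adj}), its Jacobian determinant $\det(d\pi\mid gM)$ along $u=0$ has divisor $2c\operatorname{div}g-\Theta$. Its order along $(\alpha,u)$ is thus
$$\iota=2c\,v(g)-v(\Theta)=O(s)$$
whenever $\ord u>\iota$. We use Hensel's lemma in the following form. Let $\zeta=(\alpha,u)$ be such an arc, and let $\gamma$ be an arc of $\A$ with $\gamma\equiv\Phi(\zeta)$ modulo $t^l$, where $l>2\iota$. Then there is a unique arc $\zeta'\equiv\zeta$ modulo $t^{\iota+1}$ with $\Phi(\zeta')=\gamma$, and it satisfies $\zeta'\equiv\zeta$ modulo $t^{l-\iota}$.

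Consider the cylinder
$$\Sigma=\{(\alpha,u)\ ;\ \alpha\in U(v)\text{ is centered over }W,\ \ord u\geq n-2v(g)\},$$
which is irreducible if it is not empty. Let $D_W$ be the open subset of $D_m(v)$ where $\alpha(0)$ lies over $W$. We claim that $\Phi$ maps $\Sigma$ bijectively onto the set of arcs of $\A$ whose $m$-jet is in $D_W$. It maps into this set by (\ref{ordI}). It maps onto it by Hensel's lemma at $(\alpha,0)$ with $l=N$, and by (\ref{ordI}) again. If $\Phi(\alpha,u)=\Phi(\alpha',u')$, then $\pi\circ\alpha\equiv\pi\circ\alpha'$ modulo $t^N$. The two pairs then agree modulo $t^{\iota+1}$, so they are equal.

Thus every non-empty $D_W$ is constructible and irreducible. Any two of them meet, because $U(v)$ is irreducible. Hence $D_m(v)$ is irreducible.

Finally let $l\gg0$. By Hensel's lemma and injectivity, two arcs of $\Sigma$ whose images agree modulo $t^l$ agree modulo $t^{l-\iota}$. So the fibers of the map induced on jets modulo $t^l$ are kernels of $d\Phi$ modulo $t^\iota$, and have dimension $\iota$. The codimension of $\Phi(\Sigma)$ is therefore
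$$v(E)+c\,(n-2v(g))+\iota=cn-v(\Theta-E),$$
which gives the dimension.
\end{proof}

\begin{lem}\label{twig}
If $v\in\mathcal V_s$ and $v(B)\geq1$, then $C_m(v)\subsetneq C_m(v')$ for some $v'\in\mathcal V_s$.
\end{lem}

\begin{proof}
The valuation $v$ is supported on $F_0,\dots,F_k$ for one twig. We identify it with the lattice point
$$\sum v_il_i=\lambda\,l_0+v(B)\,l_{k+1},\qquad\lambda>0,$$
of the cone $\sigma=\langle l_0,l_{k+1}\rangle$. Let $v'=v-\lfloor v(B)\rfloor l_{k+1}$. A lattice point of $\sigma$ outside $\langle l_0,l_k\rangle$ has coefficient at least one on $l_{k+1}$. So $v'\in\langle l_0,l_k\rangle$ is a monomial valuation, different from $v$.

Let $W$ be a chart containing the image of the twig. The orders of $g$ along $F_0,\dots,F_k$ are the values on the $l_i$ of a linear form vanishing on $l_{k+1}$. Hence $v'(g)=v(g)$.

The completion of $W$ at the image of the twig is that of the toric surface of $\sigma$. Indeed, add a curve germ $F_{k+1}$ transversal to $F_k$. For $\mu$ in the dual lattice, the divisor $\sum\langle\mu,l_i\rangle F_i$ has degree zero on the twig, so it is principal by (R1). Choose equations $\chi^\mu$ depending multiplicatively on $\mu$. They define a map to the toric resolution which is an isomorphism on the chain and is \'etale along it, hence an isomorphism of formal neighborhoods.

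A general $\alpha\in U(v)$ is given by $\chi^\mu\mapsto t^{\langle\mu,v\rangle}\omega_\mu(t)$, where the $\omega_\mu$ are units. The formula
$$\chi^\mu\longmapsto t^{\langle\mu,v'\rangle}(t+\eps)^{\langle\mu,v-v'\rangle}\omega_\mu(t)$$
deforms it, in $W$, to an arc $\alpha_\eps$ of $U(v')$. In particular $v'(\fm)\leq v(\fm)$. If $\ord u\geq n-2v(g)$, the jets of $\Phi(\alpha_\eps,u)$ form a family whose generic member is in $D_m(v')$. Since the jets of the arcs $\Phi(\alpha,u)$ are dense in $D_m(v)$, we get $C_m(v)\subset C_m(v')$. The inclusion is strict because $D_m(v)$ and $D_m(v')$ are constructible and disjoint.
\end{proof}

\begin{theo}\label{gen}
Let $(S,0)$ be a normal surface singularity which is not a rational double point. There is a constant $C$ with the following property. For all $s\geq1$ and $m\geq Cs$, the irreducible components of $S_m^0$ with index of speciality $s$ are the $C_m(v)$, where $v$ runs over the monomial valuations such that
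$$v(\fm)=s\qquad\text{and}\qquad v(B)<1.$$
They are pairwise distinct, they are components of $S_m$, and
$$\dim C_m(v)=2(m+1)+v(\Theta-E).$$
\end{theo}

\begin{proof}
The jets of order at most $s$ form an open subset of $S_m^0$, and the generic jet of $C_m(v)$ has order $v(\fm)$. By Proposition \ref{tube}, the components of index at most $s$ are the maximal sets among the $C_m(v)$, $v\in\mathcal V_s$. Lemma \ref{twig} discards those with $v(B)\geq1$.

Let $v(B)<1$, and suppose that $C_m(v)\subset C_m(w)$ with $w\in\mathcal V_s$. The ideal $\mathfrak d$ of Lemma \ref{nef} has order $\nu\,v(P)$ on $D_m(v)$ and $\nu\,w(P)$ on $D_m(w)$, because these numbers are $O(s)$, hence less than $N$. So $w(P)\leq v(P)$, and
$$\dim C_m(w)=2n+w(P)-w(B)\leq2n+v(P)=\dim C_m(v)+v(B)<\dim C_m(v)+1.$$
Therefore $C_m(v)=C_m(w)$, and $v=w$. Lastly $P$ is effective, so $\dim C_m(v)>2n-1$, and $C_m(v)$ is a component of $S_m$.
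\end{proof}

By (R1) and Lemma \ref{rat}, we obtain:

\begin{cor}
Let $S$ be rational with $e\geq4$. Then Theorem \ref{gen} holds on the minimal resolution, with $v(\fm)=v(Z)$ and $\Theta=\sum_p(e_p-3)Z_p$. So for $m\geq Cs$ the resolution graph determines the number and the dimensions of the components of index $s$. For $m$ large, those of index one correspond bijectively to the curves of multiplicity one in $Z$.
\end{cor}

\section{Jet schemes of sandwiched singularities}

A \emph{sandwiched} singularity is obtained by contracting a connected set of exceptional curves of a sequence of blow-ups over a smooth point of a surface. Such singularities are rational \cite{Sp}.

\begin{lem}\label{constr}
Let $X$ be a sandwiched singularity of embedding dimension $e_1$. There are a sandwiched singularity $S$ of embedding dimension $e>2e_1+1$ and a point $p$ of its blow-up $S'$ such that:
\begin{enumerate}
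\item $(S',p)$ is formally isomorphic to $X$;
\item the local equation $x$ of $Z'$ belongs to $\fm_p^3$;
\item $Z'\subset\mathbb P^{e-1}$ contains no line through $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Blow up points over the origin of $\A^2$ until the maximal ideal has order $3$ along some exceptional curve $G$. At a general point of $G$, perform the blow-ups which define $X$, and let $T$ be the set of curves contracted in $X$. Let $Z$ be the divisor of the pull-back of the maximal ideal of $\A^2$. It is anti-nef, it has degree zero on the curves of $T$, and $\chi(Z)=1$. Near $T$ it is the divisor of the cube of a local equation of $G$, so it is at least three times the fundamental cycle of $T$.

Given a curve $F\notin T$ of multiplicity $\mu$ in $Z$, consider the following operation. Blow up a general point of $F$, then a general point of the new curve, and so on, $\mu$ times in all. Subtract from the pull-back of $Z$ the total transforms of the $\mu$ new curves. Their multiplicities become $\mu-1,\dots,1,0$, and we discard the last one. The new cycle has $\chi=1$ and has degree zero on the retained new curves. Its degree on $F$ drops by one, its other degrees are unchanged, and $Z^2$ drops by $\mu$.

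Apply this operation twice to each curve adjacent to $T$, and then to $G$ until $1-Z^2>2e_1+1$. Let $S$ be the contraction of all the retained curves. As $Z$ is anti-nef with $\chi(Z)=1$, (R1) shows that $\fm\cO_Y=\cO_Y(-Z)$. So $Z$ is the fundamental cycle and $e=1-Z^2$. By (R2), $T$ contracts to a point $p$ of $S'$ satisfying (1). Assertion (2) follows from (R1) at $p$. The reduced components of $Z'$ through $p$ are the images of the curves $F$ adjacent to $T$, and they have degree $-Z\cdot F\geq2$. This gives (3).
\end{proof}

\begin{prop}\label{lift}
Let $S$ and $p$ be as in Lemma \ref{constr}, let $n/3\leq s<n/2$, and let $k=n-2s$. Let $V$ be an irreducible component of $J_k(S')$ whose jets all have order at least $k/3$ at $p$. Then $V\subset J_k(S';s)$, and the closure of $\beta^{-1}(V)$ is an irreducible component of $J_n(S)$.
\end{prop}

\begin{proof}
We have $k\leq s$ and $x\in\fm_p^3$, so $V\subset J_k(Z')=J_k(S';s)$. By Lemma \ref{blow}, $\beta^{-1}(V)$ is a component of the set of jets of order $s$. It is therefore enough to find one jet $\gamma\in\beta^{-1}(V)$ all of whose deformations in $J_n(S)$ have order $s$ at $0$.

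For $\gamma\in\beta^{-1}(V)$, extended to an arc of $\A^e$, let $\lambda_j$ be the coefficient of $t^n$ in $f_j(\gamma)$. The vector $\lambda=(\lambda_j)$ does not depend on the extension. The leading coefficient $\gamma_s\in\K^e$ of $\gamma$ represents the point $p$. Adding $t^{n-s}\nu$ to $\gamma$, with $\nu\in\K^e$, does not change $\beta(\gamma)$, and it adds $dq(\gamma_s)\nu$ to $\lambda$. So the vectors $\lambda$ which occur contain an affine space of dimension
$$e-1-\dim T_pZ'\geq e-1-e_1>e_1,$$
where $T_pZ'$ is the Zariski tangent space.

Consider the lines through $p$ which meet $Z'$ in a scheme of length two. They are tangent to $Z'$ at $p$ or meet it at another point, so they form a family of dimension at most $e_1-1$. On each of them, the values of $q=(q_j)$ span a single vector line. The union of these vector lines has dimension at most $e_1$. We choose $\gamma$ so that $\lambda$ is non-zero and outside this union.

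Let $L\subset\K^e$ be the common kernel of the forms $\sum\lambda_j\ell_j$, where $\sum\ell_jq_j=0$ runs over the linear relations. We claim that $L=\K\gamma_s$. Lift such a relation to $\sum\tilde\ell_jf_j=0$. Evaluating on $\gamma$ and taking the coefficient of $t^{n+s}$ shows that $\gamma_s\in L$. By (R3) the Koszul relations are combinations of linear ones, so $\lambda_iq_j=\lambda_jq_i$ on $L$. If $L$ contained a plane through $\gamma_s$, we would have $q=Q\lambda$ on it, for a binary quadratic form $Q$. By (3) of Lemma \ref{constr}, $Q\neq0$. The corresponding line would meet $Z'$ in a scheme of length two, contrary to the choice of $\lambda$. This proves the claim.

Now let $\varphi\in\K[[\eps,t]]^e$ represent a deformation of $\gamma$ in $J_n(S)$, and let $\mathfrak b$ be the ideal generated by its coordinates. We have $f_j(\varphi)=t^n\mu_j$ with $\mu_j(0,0)=\lambda_j$. The relations $\sum\tilde\ell_j(\varphi)\mu_j=0$ show that
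$$\sum\lambda_j\ell_j(\varphi)\in(\eps,t)\,\mathfrak b.$$
By the claim, these linear forms span a space of dimension $e-1$. So $\mathfrak b$ is principal, by Nakayama's lemma. It contains $t^n$, because $\lambda\neq0$. Hence it is generated by a power of $t$, and setting $\eps=0$ gives $\mathfrak b=(t^s)$.
\end{proof}

\begin{theo}\label{growth}
For every $\rho\geq1$ there is a sandwiched surface singularity $S$ such that, for all large $m$, both $S_m$ and $S_m^0$ have at least $m^\rho$ irreducible components.
\end{theo}

\begin{proof}
For a singularity $X$, let $N_X(n)$ be the number of components of $J_n(X)$ whose jets all have order at least $n/3$ at the singular point. The cone over the twisted cubic is sandwiched, and by Theorem \ref{min} it has $N_X(n)\geq n/6-1$. If $S$ is obtained from $X$ by Lemma \ref{constr}, Proposition \ref{lift} gives
$$N_S(n)\geq\sum_{n/3\leq s<n/2}N_X(n-2s).$$
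So if $N_X(n)$ is eventually bounded below by a positive multiple of $n^j$, then $N_S(n)$ is eventually bounded below by a positive multiple of $n^{j+1}$. It suffices to apply the construction $\lceil\rho\rceil$ times.
\end{proof}

\begin{rem}
There are $O(m^2)$ cells in Theorem \ref{min}, and a fixed resolution carries $O(m^2)$ monomial valuations with $v(\fm)\leq m+1$. So, even for rational singularities, the components of index $s$ cannot be indexed for all $m$ by monomial valuations with $v(\fm)=s$ on a fixed resolution.
\end{rem}

\end{document}
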